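\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{\mathbb C} \nc{\Z}{\mathbb Z} \nc{\K}{\mathbb K} \nc{\LL}{\mathbb L}
\nc{\OO}{\mathcal O} \nc{\E}{\mathcal E} \nc{\F}{\mathcal F} \nc{\A}{\mathcal A}
\nc{\X}{\mathfrak X} \nc{\M}{\mathsf M} \nc{\Sch}{\mathbb S}
\nc{\GL}{\mathbb{GL}_{\infty,\infty}} \nc{\GLL}{GL_{\infty,\infty}}
\nc{\Hom}{\on{Hom}} \nc{\Red}{\on{Red}} \nc{\Sym}{\on{Sym}}
\nc{\Int}{\on{Int}} \nc{\QCoh}{\on{QCoh}} \nc{\diag}{\on{diag}}
\nc{\La}{\Lambda} \nc{\De}{\Delta} \nc{\ot}{\otimes} \nc{\wh}{\widehat}
\nc{\ppart}{(\!(t)\!)} \nc{\ppars}{(\!(s)\!)}

\begin{document}

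\title{A Borel--Weil theorem for the 2-infinite Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fermionic Fock representation of $GL_\infty$ can be read off from the
determinant line bundle on the Sato Grassmannian. Frenkel and Zhu asked for a
counterpart of this fact for the group $\GLL$ of automorphisms of
$\C\ppart\ppars$, which contains the double loop groups. There the line bundle
becomes a gerbe and its sections become twisted sheaves. We prove such a
Borel--Weil theorem at all levels. The locally homogeneous sheaves twisted by
the $N$th power of the determinantal gerbe vanish for $N<0$. For $N\geq0$ they
are equivalent to $GL_N$-equivariant semi-infinite modules over an exterior
algebra. We deduce that the Clifford modules of Frenkel and Zhu are realized
by twisted vector bundles, and that the gerbal representations on locally
homogeneous sheaves of positive level have non-zero third cohomology class. At
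level one we also prove a boson--fermion correspondence, in the form of an
equivalence of derived categories.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the geometric side of the representation theory of double
loop groups proposed by Frenkel and Zhu \cite{FZ}.

The model for that theory is the Fock representation of the group $GL_\infty$
of continuous automorphisms of $K=\C\ppart$, which can be obtained in three
ways. It is the semi-infinite exterior power of $K$ \cite{KP}. It is dual to
the space of sections of the dual determinant line bundle on the Grassmannian
of lattices in $K$. Finally, by the boson--fermion correspondence, it can be
built from a symmetric algebra. The agreement of the first two descriptions is
a case of the Borel--Weil theorem, and it extends to all levels. The $N$th
power of the line bundle has no sections if $N<0$, while for $N>0$ its
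sections are dual to the $SL_N$-invariants in the Fock space of $K\ot\C^N$.

\medskip

In two variables $K$ is replaced by $\K=\C\ppart\ppars$, and $GL_\infty$ by a
group $\GLL$ of automorphisms of $\K$ which contains the double loop groups.
The relevant cohomology class now has degree three, so one looks for actions
on categories. These are the gerbal representations of \cite{FZ}. The basic
example there is made of Fock modules over the Clifford algebras of lattices
$\LL\subset\K$, such as $\LL=\C\ppart[[s]]$.

Frenkel and Zhu left open what becomes of the other two descriptions. Their
first question is whether the Fock representation can be found among the
sheaves on the ``2-infinite Grassmannian'' of lattices in $\K$, twisted by the
determinantal gerbe. They expected an equivariant embedding
\cite[\S3.4]{FZ}. Their second question is what should replace the
boson--fermion correspondence. The gerbe has since been constructed over an
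arbitrary base by Braunling, Groechenig and Wolfson \cite{BGW}, and the
cohomology class has been studied in \cite{AK,OZ}. Categorical principal
series over two-dimensional local fields have been built in \cite{Os,MZ}. As
far as we know, the twisted sheaves themselves have not been described.

\medskip

Two things have to be settled first. The gerbe is not of finite order and has
no twisted line bundles (Remark \ref{no lines}), so we must allow infinite
rank. On the other hand, arbitrary sheaves resemble arbitrary, rather than
holomorphic, sections of a line bundle. The 2-infinite Grassmannian is a union
of Grassmannians of Tate spaces $\LL'/\LL$, and we call a twisted sheaf
\emph{integrable} if it is homogeneous on each of them. This is a property of
the sheaf. No equivariant structure is fixed, and all morphisms of sheaves are
allowed.

Our main result, Theorem \ref{main1}, determines the category $\Int_N$ of
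integrable sheaves twisted by the $N$th power of the gerbe:
\[
\Int_N=0\quad(N<0),\qquad\qquad \Int_N\simeq\F_N\quad(N\geq0).
\]
Here $\F_N$ is a purely algebraic ``Fock category''. Its objects are
compatible systems of $GL_N$-equivariant semi-infinite modules over the
exterior algebras of the spaces $(\LL\ot\C^N)^*$. The equivalence respects the
gerbal actions. At level one it says that the fibre of an integrable sheaf at
$\LL$ automatically carries an action of the fermions $\LL^*$, that all
morphisms of sheaves commute with this action, and that nothing else is needed
to recover the sheaf.

Two consequences follow. The Clifford modules of \cite{FZ} give twisted vector
bundles with only scalar endomorphisms, and the isomorphisms between these
bundles are exactly those of the Clifford modules (Theorem \ref{main2}). This
is the expected embedding, after an adjustment of its source explained in
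Remark \ref{adjust}. Next, there are non-invertible morphisms between these
bundles. They force the third cohomology class of $\Int_N$, with coefficients
in the centre of the category, to be non-zero for all $N>0$. This holds
already over $SL_3\ppart\ppars$ (Theorem \ref{class}), and it cannot happen
for a semisimple category.

We also answer the second question. The derived version of $\F_1$ is
equivalent to a category of complexes of modules over symmetric algebras
(Theorem \ref{main3}). The sheaf attached to a bosonic module is its
semi-infinite cohomology along the varying lattice.

\medskip

The algebra behind these results is classical. We use skew Howe duality
\cite{Ho} and its Fock space version, due to I.~Frenkel \cite{Fr} (see also
\cite{Wa}). On a finite-dimensional Grassmannian, the morphisms between Schur
bundles were computed by Beilinson and Kapranov \cite{Be,Ka1}. For related
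results in infinite rank see \cite{DPW,SS}. Our boson--fermion correspondence
is a semi-infinite form of the Bernstein--Gelfand--Gelfand correspondence
\cite{BGG}, with Feigin's complex \cite{Fe} in place of the Koszul complex.
The new difficulty is that the Grassmannian of all closed subspaces of a Tate
space is not a union of finite-dimensional Grassmannians. We overcome it by a
Hartogs argument, which uses the room available in $\K$, and by taking limits
over non-Noetherian base rings. We do not describe the non-integrable sheaves
or the higher Ext groups between sheaves, and we do not construct an
integrable hierarchy.

\medskip

Here is the plan. In \S\ref{one} we study Fock modules in families and
classify the algebraic representations of the central extension of
$GL_\infty$. In \S\ref{grass} we find the homogeneous sheaves on the
Grassmannian of a Tate space and the morphisms between them. The Borel--Weil
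theorem is proved in \S\ref{two} and applied to Clifford modules in
\S\ref{cliff}. The boson--fermion correspondence occupies \S\ref{bf}.

\section{1-dimensional story: Fock modules in families}\label{one}

This section contains the linear algebra and the representation theory needed
later. Throughout the paper $R$ is a commutative $\C$-algebra, ``locally''
refers to the Nisnevich topology on $\on{Spec}R$, and graded objects obey the
Koszul sign rule. We put $\OO=\C[[t]]$ and $V_R=R\wh\ot V$. A summand always
means a topological direct summand.

\subsection{Fock modules}

\subsubsection{Oriented Tate modules}

A \emph{Tate $R$-module} is a topological module isomorphic to a summand of
$K_R$. For $R=\C$ we say \emph{Tate space}. A \emph{lattice} in a Tate module
is an open summand which is dual to a discrete projective module. By
\cite[Theorem 3.4]{Dr}, a Tate module $M$ is locally of the form
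$P_1\oplus P_2^*$, with $P_1,P_2$ discrete and projective. These are countably
generated, so the Eilenberg swindle gives
\begin{equation}\label{swindle}
K_R\oplus M\cong K_R\qquad\text{locally.}
\end{equation}

An \emph{orientation} of $M$ is a graded determinantal theory
\cite{Ka2,Dr,OZ}. It assigns a graded line $\De(L)$ to every lattice $L$ in
every base change of $M$, together with transitive isomorphisms
$\De(L')\cong\De(L)\ot\det(L'/L)$ for $L\subset L'$. The degree of
$\det(L'/L)$ is the rank of $L'/L$. Orientations exist locally, and they form
a torsor over the groupoid of graded lines. If $M$ is a summand of $V$, then
orientations of two of the modules $M$, $V$, $V/M$ determine one of the third
by the rule
\[
\De_V(L)=\De_M(L\cap M)\ot\De_{V/M}\big(L/(L\cap M)\big),
\]
and this rule is associative. The \emph{standard} orientation of $K$ has
$\De(\OO)=\C$ in degree $0$.

\subsubsection{Modules of Fock type}

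Fix $N\geq0$ and put $H=GL_N$. All $H$-modules are rational, and are graded by
the weight of the scalar matrices. For a Tate module $M$ we write
\[
M^N=M\ot\C^N,\qquad \La_M=\textstyle\bigwedge_R\,(M^N)^*.
\]
For $L\subset M$ let $L^\perp\subset(M^N)^*$ be the annihilator of $L^N$. A
\emph{$\La_M$-module} will always carry a compatible action of $H$, and each
of its vectors will be killed by an open submodule of $(M^N)^*$. Morphisms
commute with $H$.

The \emph{Fock module} of an oriented $M$ is defined locally by
\begin{equation}\label{fock}
S(M)=\varinjlim_L\ \La_L\ot\De(L)^{N}.
\end{equation}
Here $H$ acts on $\De(L)^N$ by $\det^{\deg\De(L)}$, and the transition map for
$L\subset L'$ is multiplication by the top forms on $(L'/L)^N$. The term
indexed by $L$ is exactly the submodule $S(M)^{L^\perp}$ of vectors killed by
$L^\perp$. This is the usual semi-infinite exterior power of $M^N$. It is
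locally projective, it commutes with base change, and
$S(M\oplus M')=S(M)\ot S(M')$.

\begin{dfn}
A $\La_M$-module is \emph{of Fock type} if it is locally isomorphic to
$S(M)\ot_RX$, where $X$ is an $R$-module with an action of $H$.
\end{dfn}

This does not depend on the orientation. Over $\C$ the word ``locally'' can be
omitted.

\subsubsection{Reduction}

Let $Q$ be an oriented Tate module and $F$ a $\La_Q$-module of Fock type.
Choose locally a lattice $L\subset Q$ and set
\begin{equation}\label{red}
\Red_QF=\big(F^{L^\perp}\big/(Q^N)^*F^{L^\perp}\big)\ot\De(L)^{-N}.
\end{equation}
For $F=S(Q)\ot X$ this equals $X$. If $L\subset L'$, multiplication by the top
forms on $(L'/L)^N$ maps $F^{L'^\perp}$ to $F^{L^\perp}$ and induces the
identity of $X$. These maps are transitive and are defined without reference
to $X$. Hence $\Red_QF$ is canonically independent of $L$. It is defined
globally by descent, and it commutes with base change.

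\begin{lem}\label{reduction}
Let $M'\subset M\subset V$ be oriented summands of an oriented Tate module
$V$, and let $F$ be a $\La_V$-module of Fock type.

(i) $F$ is of Fock type over $\La_{V/M}\subset\La_V$, and $\Red_{V/M}F$ is a
$\La_M$-module of Fock type. There is a canonical isomorphism
$\Red_{V/M}(S(V)\ot X)\cong S(M)\ot X$.

(ii) There are associative isomorphisms
$\Red_{V/M'}F\cong\Red_{M/M'}\Red_{V/M}F$.
\end{lem}

\begin{proof}
A complement of $M$ gives $S(V)=S(M)\ot S(V/M)$, and (i) follows. The
isomorphism is induced by the restriction maps $\La_L\to\La_{L\cap M}$, where
$L$ runs through large lattices of $V$ with a fixed image in $V/M$. So it does
not depend on the complement. For (ii), choose a lattice in $V/M'$ which is a
direct sum of lattices in $M/M'$ and in a complement. The identity of $F$ then
induces the required map, which is therefore associative. It is bijective by
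(i).
\end{proof}

\subsubsection{Symbols}

Let $V$ be an oriented Tate space and $X,X'$ two $H$-modules. A morphism
$S(V)\ot X\to S(V)\ot X'$ preserves the vectors killed by $B^\perp$ for every
lattice $B\subset V$. By \eqref{fock} these form free $\La_B$-modules. Hence
\begin{equation}\label{symbol}
\Hom\big(S(V)\ot X,\,S(V)\ot X'\big)=\varprojlim_B\Hom_H(X,\La_B\ot X').
\end{equation}
We call an element $c=(c_B)$ of the right-hand side a \emph{symbol}.

Let $M$ be an oriented Tate $R$-module and $f:M\to V_R$ any continuous linear
map. A symbol defines an operator
\[
c(f):S(M)\ot X\to S(M)\ot X',\qquad v\ot x\mapsto v\cdot f^*c_B(x),
\]
where $v\in\La_L\ot\De(L)^N$ and $B$ is so large that $f(L)\subset B_R$. If
$f$ is the inclusion of a summand, then $c(f)=\Red_{V_R/M}(c)$, by the
description of the isomorphism in Lemma \ref{reduction}(i). We use the same
notation $c(f)$ for the induced operator between the modules of invariants
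\begin{equation}\label{EX}
\E_X(M)=(S(M)\ot X)^H .
\end{equation}

\subsection{Representations of the central extension}

\subsubsection{Notation}\label{notation}

For a Tate space $V$ let $G(V)$ be the group functor of automorphisms of
degree zero. Its $R$-points are the automorphisms of $V_R$ which locally
preserve an orientation up to isomorphism. Put $G=G(K)$, and let $\wh G(R)$ be
the automorphism group of $K_R$ with its standard orientation. Then $\wh G$ is
a central extension of $G$ by $\mathbb G_m$. It splits over the stabilizer of
any lattice $L$, by the lifts that act trivially on $\De(L)$.

A \emph{representation of level $N\in\Z$} is a vector space $Y$ with
$R$-linear actions of $\wh G(R)$ on $R\ot Y$, natural in $R$, in which
$u\in R^\times$ acts by $u^N$. For $N\geq0$ an example is $Y_X=\E_X(K)$.

Let $P$ be the stabilizer of $\OO$, lifted as above, and let
$T=\prod_{i\in\Z}\mathbb G_m\subset P$ be the group of diagonal matrices in
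the basis $t^i$. It is an affine group scheme. Hence every representation is a
sum of weight spaces $Y_\mu$, where $\mu=(\mu_i)$ has finite support. Let
$I=\{a,\dots,b-1\}$ be an interval with $a<0<b$, and let $K_I$ be the span of
the $t^i$ with $i\in I$. We lift $GL(K_I)$ using the lattice $t^a\OO$. It
preserves the sum $Y_I$ of the weight spaces with $\mu$ supported in $I$, and
\begin{equation}\label{window}
(Y_X)_I=(\La_{K_I}\ot{\det}^{-a}\ot X)^H .
\end{equation}
The lifts of the groups $SL(K_I)$ are unique, hence compatible.

For a finite-dimensional space $U$, skew Howe duality \cite{Ho} reads
\begin{equation}\label{howe}
\La_U=\bigoplus_\lambda\ \Sch_{\lambda'}U^*\ot(\Sch_\lambda\C^N)^*,
\end{equation}
where $\Sch_\lambda$ is the Schur functor and $\lambda'$ is the transposed
partition.

\subsubsection{Limits}\label{limits}

Let $R'$ be the ring of eventually constant sequences in $R$. An $R'$-point of
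a functor specializes to a sequence of $R$-points $g_j$ and, through the
eventual value, to one more $R$-point $g$. In this situation we write
$g_j\to g$. For endomorphisms of $K_R$ it amounts to three conditions:
\begin{itemize}
\item each matrix entry of $g_j$ is eventually equal to that of $g$;
\item for each $i$ the series $g_j(t^i)$ have poles of bounded order;
\item for each $m$ there is $n$ with $g_j(t^n\OO_R)\subset t^m\OO_R$ for
all $j$.
\end{itemize}
If $g_j\to g$ in $P$ and $y$ is a vector in a representation $Y$, then
$g_jy=gy$ for large $j$, because $R'\ot Y$ consists of eventually constant
sequences.

\subsubsection{Classification}

The first two steps of the next proof are standard highest weight theory. The
third passes from finite matrices to all $R$-points.

\begin{prop}\label{reps}
A representation of negative level is zero. A representation of level
$N\geq0$ is isomorphic to $Y_X$ for some $GL_N$-module $X$. In particular, a
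representation of level zero is trivial.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $0\neq y\in Y_\mu$. Put $m_i=\mu_i+N$ for $i\geq0$ and
$m_i=\mu_i$ for $i<0$. Let $E_{ji}$ be the matrix unit sending $t^i$ to $t^j$.
Comparing the lifts of $T$ and $SL(K_I)$, we see that $E_{jj}-E_{ii}$ acts on
$y$ by $m_j-m_i$.

Fix $i$. The matrices $1+\sum_{j>\max(i,0)}r_jE_{ji}$ form an affine subgroup
scheme $\prod\mathbb G_a$ of $P$. Its coaction on $y$ involves finitely many
coordinates, so $E_{ji}y=0$ for $j\gg0$. By $SL_2$-theory, $m_i\leq m_j=N$.
The matrices $1+\sum_{j<\min(i,0)}r_jE_{ij}$ show in the same way that
$E_{ij}y=0$ for $j\ll0$, whence $m_i\geq m_j=0$. Thus
\begin{equation}\label{pauli}
0\leq m_i\leq N\qquad\text{for all }i .
\end{equation}
In particular $Y=0$ if $N<0$.

\emph{Step 2.} The rational $SL(K_I)$-module $Y_I$ is generated by weight
vectors $y$ killed by the $E_{i+1,i}$ with $i,i+1\in I$. By \eqref{pauli}, the
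remaining $E_{i+1,i}$ also kill $y$. So $y$ generates an irreducible
$SL(K_J)$-module for every $J\supset I$. It follows that $Y$ is a direct sum
of irreducible highest weight modules over $\bigcup_ISL(K_I)$, whose highest
weights $(m_i)$ are non-decreasing sequences going from $0$ to $N$.

Let $X$ be irreducible with highest weight $\nu_1\geq\dots\geq\nu_N$. By
\eqref{window} and \eqref{howe}, $Y_X$ is the irreducible module with
$m_i=\#\{k:\nu_k\leq i\}$. All the above sequences arise in this way.
Therefore, for a suitable $H$-module $X$, there is an isomorphism
$\iota:Y\to Y_X$ which commutes with all the groups $SL(K_I)(R)$.

\emph{Step 3.} Each element of $G(R)$ lies locally in $SL(K_I)\cdot P$ for
some $I$, and $\iota$ commutes with the centre. So it remains to show that the
subgroup $\Gamma\subset P(R)$ of elements commuting with $\iota$ is all of
$P(R)$. By \S\ref{limits} it is closed under limits.

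Let $\sigma:K\oplus K\to K$ be induced by a bijection of the monomial bases
which sends negative powers to negative powers and non-negative powers to
non-negative powers. Let $u$ be an endomorphism of $K_R$ preserving $\OO_R$.
It is the limit of its truncations to finite square blocks. Hence $\Gamma$
contains the conjugates by $\sigma$ of
\[
\begin{pmatrix}1&u\\0&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\]
For $g\in P(R)$, Whitehead's identity writes $g\oplus g^{-1}$ as a product of
such matrices, with $u\in\{\pm1,\pm g^{\pm1}\}$.

Now choose $\sigma_j$ with $\sigma_j(t^i,0)=t^i$ for $|i|\leq j$, and put
$g_j=\sigma_j(g\oplus g^{-1})\sigma_j^{-1}\in\Gamma$. We claim that
$g_j\to g$. The first two conditions of \S\ref{limits} are clear. The third
holds because $\sigma_j^{-1}(t^n\OO)=t^n\OO\oplus\OO$ for $0\leq n\leq j$, and
$g^{-1}$ preserves $\OO_R$. The same applies to the inverses. Hence
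$g\in\Gamma$.
\end{proof}

\section{Sheaves on the Grassmannian of a Tate space}\label{grass}

The 2-infinite Grassmannian is assembled from Grassmannians of Tate spaces. In
this section we prove two statements about them, one on objects and one on
morphisms. Each requires a slightly larger ambient space, which will cost
nothing in the limit.

\subsection{Twisted sheaves}

For a Tate space $V$ let $\X(V)$ be the stack whose $R$-points are the
oriented summands $M\subset V_R$. These need not be lattices. Thus $\X(V)$ is
the total space of the graded determinantal gerbe on the Grassmannian of all
closed subspaces of $V$. The group $G(V)$ acts on it by transport of
structure.

A \emph{sheaf} on $\X(V)$ means a quasi-coherent sheaf. It assigns an
$R$-module to each $R$-point, compatibly with isomorphisms and base change. It
has \emph{level} $N$ if the automorphism $u\in R^\times$ of an orientation
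acts by $u^N$. Sheaves of level $N$ are the same as sheaves on the
Grassmannian twisted by the $N$th power of the gerbe. Formula \eqref{EX}
defines a $G(V)$-equivariant vector bundle $\E_X$ of level $N$. For
irreducible $X$ it is a semi-infinite Schur functor of the tautological
bundle.

\begin{rmk}\label{no lines}
There is no line bundle of level $N\neq0$ on $\X(K)$. Indeed, a line
$M\subset K$ can be oriented by $\De(M)=\C$ in degree $1$, or by $\De(0)=\C$
in degree $0$. The two choices differ by the tautological line bundle. So the
two degrees of a level $N$ line bundle on $\mathbb P(\C t^j+\C t^{j+1})$
differ by $N$, and they do not depend on $j$. But these projective lines
converge to a constant map with $M=0$: as $j\to+\infty$ for the first
orientation, and as $j\to-\infty$ for the second. Hence both degrees vanish.
In particular, the rank one objects sketched at the end of \cite[\S3.4]{FZ} do
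not form sheaves, and a different construction is needed.
\end{rmk}

\subsection{Homogeneous sheaves}

Let $V'=K\oplus V\oplus K$. We embed $\X(V)$ in $\X(V')$ by
$M\mapsto K_R\oplus M$, using the first copy of $K$ with its standard
orientation.

\begin{prop}\label{objects}
Let $E$ be a $G(V')$-equivariant sheaf of level $N$ on $\X(V')$. Its
restriction to $\X(V)$ is zero if $N<0$, and is isomorphic to some $\E_X$ if
$N\geq0$.
\end{prop}

\begin{proof}
Write $V'=K\oplus K'$, where $K'=V\oplus K\cong K$, and let $o\in\X(V')(\C)$
be the first summand. The fibre $Y$ of $E$ at $o$ is a representation of the
stabilizer
\[
\big(\wh G\times G(K')\big)\ltimes\Hom(K',K).
\]
The factor $G(K')$ acts trivially, by the level zero case of Proposition
\ref{reps}. Every element of $\Hom(K',K)$ is a commutator with the scalar
$2\in G(K')$, so this subgroup acts trivially too. By Proposition \ref{reps}
again, either $N<0$ and $Y=0$, or $Y\cong Y_{X'}$. An equivariant sheaf on an
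orbit is determined by its fibre. So $E$ is zero, respectively isomorphic to
$\E_{X'}$, on the substack of points which are locally translates of $o$.

This substack contains $K_R\oplus M$. Indeed, by \eqref{swindle} this module
and a complement of it are locally isomorphic to $K_R$ and $K'_R$. Multiplying
the first isomorphism by a power of $t$, we make it respect orientations.
Doing the same to the second, we make the total degree zero. Finally,
$\E_{X'}(K_R\oplus M)=\E_X(M)$ with $X=S(K)\ot X'$.
\end{proof}

\subsection{Morphisms}

\subsubsection{The finite-dimensional case}

The following lemma is a form of the computation in \cite{Ka1}.

\begin{lem}\label{finite}
Let $X=\Sch_\lambda\C^N$ and $X'=\Sch_\mu\C^N$ be non-zero, and put
$e=|\mu|-|\lambda|$. Let $U,V$ be finite-dimensional, with
$\dim U\geq\lambda_1+|e|$. Then $c\mapsto(f\mapsto c(f))$ is a bijection from
$\Hom_H(X,\La_V\ot X')$ onto the space of $GL(U)$-equivariant polynomial maps
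\[
\Hom(U,V)\to\Hom\big((\La_U\ot X)^H,(\La_U\ot X')^H\big).
\]
\end{lem}

\begin{proof}
Let $c\neq0$. It has exterior degree $e\geq0$. Since $\bigwedge^e(V^N)$ is
spanned by products of $e$ decomposable tensors, there is a map $f_1:U_1\to V$
with $\dim U_1=e$ and $f_1^*c\neq0$. Write $U=U_1\oplus U_2$ and
$f=f_1\oplus0$. As $\dim U_2\geq\lambda_1$, there is a non-zero invariant
$y=\sum\omega_i\ot x_i$ in $\La_{U_2}\ot X$, where $(x_i)$ is a basis of $X$.
The $\omega_i$ are linearly independent because $X$ is irreducible. So
$c(f)y=\sum\omega_i\cdot f_1^*c(x_i)\neq0$, and our map is injective.

By \eqref{howe}, its source has dimension
$\sum_\kappa c^{\mu}_{\lambda\kappa'}\dim\Sch_\kappa V$, where the
$c^{\mu}_{\lambda\kappa'}$ are Littlewood--Richardson coefficients. By
\eqref{howe} and the Cauchy formula, its target is
\[
\bigoplus_\kappa\ \Sch_\kappa V^*\ot
\big(\Sch_\kappa U\ot\Sch_{\lambda'}U\ot\Sch_{\mu'}U^*\big)^{GL(U)},
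\]
of dimension at most $\sum_\kappa c^{\mu'}_{\lambda'\kappa}\dim\Sch_\kappa V$.
The coefficients are invariant under transposition, so the map is bijective.
\end{proof}

\subsubsection{The general case}

In the next statement the morphism $\phi$ is not assumed to be equivariant
under any group.

\begin{prop}\label{morphisms}
Let $V$ be an infinite-dimensional Tate space and $X,X'$ two $H$-modules.

(i) A symbol which induces the zero morphism $\E_X\to\E_{X'}$ on $\X(V)$ is
zero.

(ii) Let $\phi:\E_X\to\E_{X'}$ be a morphism of sheaves on $\X(V\oplus K^4)$.
There is a symbol $c$ on $V$ which induces $\phi$ at all points of $\X(V)$
that are locally isomorphic to $K_R$.
\end{prop}

\begin{proof}
(i) We may assume that $X,X'$ are irreducible. Take a space $U$ of large
finite dimension, with $\De(U)$ of large degree $d$, and a lattice
$B\subset V$ with $\dim B\geq\dim U$. The element $c_B$ comes from a
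finite-dimensional quotient of $B$. We have $c(f)=0$ for injective $f:U\to B$,
hence for all $f$. Lemma \ref{finite}, applied to $X\ot\det^d$ and
$X'\ot\det^d$, gives $c_B=0$.

(ii) We may assume that $X$ is irreducible. Put $Y=Y_X$ and $Y'=Y_{X'}$. A
split embedding $f:K_R\to(V\oplus K^4)_R$ defines a point of our stack, and
hence an operator $\phi(f):R\ot Y\to R\ot Y'$. These operators are natural in
$R$ and satisfy
\begin{equation}\label{equiv}
\phi(fg)=g^{-1}\phi(f)\,g,\qquad g\in\wh G(R).
\end{equation}

\emph{Step 1: extension to all maps.} Let $f:K_R\to V_R$ be any continuous
linear map. Choose automorphisms $g_1,\dots,g_4$ of $K_R$ and consider
\[
f_z=(f,z_1g_1,\dots,z_4g_4).
\]
This is a split embedding wherever some $z_i$ is invertible. For $y\in Y$ the
vector $\phi(f_z)y$ is thus a section of the free sheaf with fibre $Y'$ over
$\mathbb A^4_R\setminus0$. Hence it is a polynomial in $z$. Denote its
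constant term by $\psi(f)y$.

Setting $z_3=z_4=0$ shows that $\psi(f)$ is independent of $g_3,g_4$. By
symmetry it is independent of $g_1,g_2$. Therefore $\psi$ satisfies
\eqref{equiv}, and it is natural in $R$. If $f$ is a split embedding, then so
is $f_z$ over all of $\mathbb A^4_R$, and $\psi(f)=\phi(f)$. It is now enough
to find a symbol with $\psi(f)=c(f)$ for all $f$.

\emph{Step 2: passage to finite intervals.} Let $p_I:K\to K_I$ and
$\pi_I:Y'\to Y'_I$ be the projections, and let $\tau_z=p_I+z(1-p_I)$. For
$y\in Y_I$ the vector $\pi_I\psi(f\tau_z)y$ is a polynomial in $z$. When $z$
is invertible, $\tau_z$ lies in $T$ and acts trivially on $Y_I$ and $Y'_I$. So
this polynomial is constant by \eqref{equiv}. Comparing $z=1$ and $z=0$, we
get
\begin{equation}\label{cut}
\pi_I\psi(f)|_{Y_I}=\psi_I(f|_{K_I}),\qquad\text{where}\quad
\psi_I(h):=\pi_I\psi(hp_I)|_{Y_I}.
\end{equation}
Thus $\psi$ is determined by the $\psi_I$ for large $I$, and $\psi_J$
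determines $\psi_I$ for $I\subset J$. This argument applies to any natural
family satisfying \eqref{equiv}, in particular to $f\mapsto c(f)$.

\emph{Step 3: irreducible $X'$.} In this case $Y_I$ and $Y'_I$ are
finite-dimensional. For a lattice $B\subset V$, the functor $\Hom(K_I,B)$ is
the affine scheme $\varprojlim\Hom(K_I,B/B')$, where $B'\subset B$ runs
through the open subspaces. So on $\Hom(K_I,B)$ the function $\psi_I$ comes
from an equivariant polynomial map on some $\Hom(K_I,B/B')$.

By \eqref{window}, Lemma \ref{finite} applies as soon as $-a$ and $b$ exceed a
bound depending only on $X$ and $X'$. It shows that $\psi_I$ is induced on
$\Hom(K_I,B)$ by a unique $c_B\in\Hom_H(X,\La_B\ot X')$. By uniqueness and
\eqref{cut}, the $c_B$ are independent of $I$ and form a symbol $c$. Every map
$R\ot K_I\to V_R$ lands in some $B_R$. Hence $\psi(f)=c(f)$ by \eqref{cut}.

\emph{Step 4: arbitrary $X'$.} Decompose $X'=\bigoplus X'_\alpha$ into
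irreducibles. Step 3 gives symbols $c^\alpha$ for the components of $\psi$. We
must show that for each $B$ only finitely many $c^\alpha_B$ are non-zero.

Choose $I$ and a non-zero $y=\sum\omega_i\ot x_i\in Y_I$, with $(x_i)$ a basis
of $X$. Let $f:K\to B$ kill the $t^i$ with $i<b$ and map $t^b\OO$ onto $B$.
Then $f^*$ embeds $\La_B$ into $\La_{t^b\OO}$, while the $\omega_i$ are
linearly independent elements of $\La_{K_I}$. So
\[
c^\alpha(f)y=\sum\omega_i\cdot f^*c^\alpha_B(x_i)
\]
is non-zero whenever $c^\alpha_B\neq0$. These vectors are the components of
the single vector $\psi(f)y\in\bigoplus_\alpha Y_{X'_\alpha}$, so almost all
of them vanish.
\end{proof}

\section{2-dimensional story: The Borel--Weil theorem}\label{two}

We can now introduce the geometric and the algebraic category attached to $\K$
and compare them.

\subsection{The 2-infinite Grassmannian}

\subsubsection{The determinantal gerbe}

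Put $\LL_n=s^nK[[s]]$ and $V_n=\LL_{-n}/\LL_n$. A \emph{lattice in} $\K$ is
the preimage of a closed subspace of some $V_n$. Such lattices will be denoted
by $\LL,\LL'$. The quotient of two nested lattices is a Tate space. The group
$\GLL$ consists of the linear automorphisms of $\K$ which permute the lattices
and induce homeomorphisms on these quotients. An identification $K^r\cong K$
embeds the double loop group $GL_r(\K)$ into it.

The 2-infinite Grassmannian of \cite{FZ} is the union of the Grassmannians of
the $V_n$. The total space of its graded determinantal gerbe
(cf.\ \cite{BGW}) is
\[
\X=\varinjlim_n\X(V_n),
\]
where the transition maps are $M\mapsto s^nK_R\oplus M$ and $s^nK$ has the
standard orientation. We write $x_n\in\X(\C)$ for $\LL_n$ with its standard
orientation. We write $x\leq y$ if the lattice of $x$ is contained in that of
$y$. In this case the quotient, denoted by $y/x$, is an \emph{oriented} Tate
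module. For $x\leq y$ in $\X(\C)$, the points between $x$ and $y$ form a copy
of $\X(y/x)$.

The pairs $(g,x)$, where $g\in\GLL$ and $x\in\X(\C)$ lies over $g\LL_0$, form
the determinantal 2-group $\GL$ of \cite{AK,FZ}, in the graded form of
\cite{OZ,BGW}. It acts on $\X$, preserving the order and the oriented
quotients. Its group $\pi_1$ is $\C^\times$, and its group $\pi_0$ is a
central extension $\wh{GL}_{\infty,\infty}$ of $\GLL$ by $\Z$.

\subsubsection{Integrable sheaves}

Let $\QCoh_N(\X)$ be the category of sheaves of level $N$ on $\X$.

\begin{dfn}
A sheaf $E\in\QCoh_N(\X)$ is \emph{integrable} if, for all $x\leq y$ in
$\X(\C)$, its restriction to $\X(y/x)$ admits a $G(y/x)$-equivariant
structure. We denote by $\Int_N$ the full subcategory of such sheaves.
\end{dfn}

This subcategory is preserved by $\GL$.

\subsection{The Fock category}

For a lattice $\LL\subset\K$ put $\LL^*=\bigcup_{\LL'\subset\LL}(\LL/\LL')^*$
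and $\La_\LL=\bigcup_{\LL'\subset\LL}\La_{\LL/\LL'}$.

\begin{dfn}
Let $N\geq0$. An object $F$ of the \emph{Fock category} $\F_N$ consists of

(i) for each $x\in\X(\C)$ with lattice $\LL$, an $H$-equivariant
$\La_\LL$-module $F_x$ which is of Fock type over every $\La_{\LL/\LL'}$;

(ii) transitive isomorphisms $\Red_{y/x}F_y\cong F_x$ of such modules, for
$x\leq y$.

Morphisms are compatible families of module maps.
\end{dfn}

The 2-group $\GL$ acts on $\F_N$ by transport of structure. The category
$\F_0$ is that of vector spaces.

There is a more economical description. Let $\A_n$ be the category of
$\La_{V_n}$-modules of Fock type. Let $\rho:\A_{n+1}\to\A_n$ be reduction
along $x_{-n-1}/x_{-n}$, followed by restriction to $\La_{V_n}$. Then
$F\mapsto(F_{x_{-n}})$ is an equivalence
\begin{equation}\label{lim}
\F_N\simeq\varprojlim\A_n .
\end{equation}
Indeed, let $(F_n)$ be an object of the limit. For each $m\geq n$ the module
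$F_n$ is a reduction of $F_m$, so it carries an action of
$\La_{\LL_{-n}/\LL_m}$ of Fock type. These actions are compatible, and they
define $F_{x_{-n}}$. Every $x$ lies below some $x_{-n}$, and Lemma
\ref{reduction} supplies the remaining $F_x$.

\subsection{The equivalence}

Let $F\in\F_N$ and $z\in\X(R)$. Choose $y\in\X(\C)$ with $z\leq y$ and put
\[
\Phi(F)(z)=\big(\Red_{y/z}(R\ot F_y)\big)^H .
\]
By Lemma \ref{reduction}(ii) this does not depend on $y$, and it defines a
sheaf of level $N$. If $x\leq y$ and $F_y\cong S(y/x)\ot X$ over $\La_{y/x}$,
then $\Phi(F)$ restricts to $\E_X$ on $\X(y/x)$. So $\Phi(F)$ is an integrable
vector bundle. The construction uses only the order on $\X$ and the oriented
quotients, so $\Phi$ commutes with $\GL$.

We come to our main theorem.

\begin{thm}\label{main1}
If $N<0$, then $\Int_N=0$. If $N\geq0$, the functor
\[
\Phi:\F_N\longrightarrow\QCoh_N(\X)
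\]
is fully faithful, and its essential image is $\Int_N$. Thus $\F_N$ and
$\Int_N$ are equivalent as representations of $\GL$.
\end{thm}

\begin{proof}
Let $E$ be integrable. Apply Proposition \ref{objects} to
$V_{n+1}=s^nK\oplus V_n\oplus s^{-n-1}K$. For $N<0$ it shows that $E$ vanishes
on every $\X(V_n)$, so $E=0$.

Let $N\geq0$. Under \eqref{lim}, $\Phi$ is the limit of functors $\Phi_n$ from
$\A_n$ to sheaves on $\X(V_n)$. For $n\geq1$ they have three properties.

(a) $\Phi_n$ is faithful. This is \eqref{symbol} together with Proposition
\ref{morphisms}(i).

(b) Let $F,F'\in\A_{n+5}$ and $\phi:\Phi_{n+5}F\to\Phi_{n+5}F'$. Then the
restriction of $\phi$ to $\X(V_n)$ is $\Phi_n(c)$ for some
$c:\rho^5F\to\rho^5F'$. To see this, put
$V'=\LL_{-n-5}/\LL_{n+1}\cong V_{n+1}\oplus K^4$, and write $F=S(V')\ot X$ and
$F'=S(V')\ot X'$ over $\La_{V'}$. Proposition \ref{morphisms}(ii) gives a
symbol on $V_{n+1}$, that is, a morphism $\rho^4F\to\rho^4F'$. By
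\eqref{swindle} it induces $\phi$ at all points $s^nK_R\oplus M$. Apply $\rho$
to it.

(c) The restriction of an integrable sheaf to $\X(V_n)$ lies in the essential
image of $\Phi_n$. This is Proposition \ref{objects}.

By (a), $\Phi$ is faithful. Given $\phi:\Phi F\to\Phi F'$, property (b) yields
morphisms $F_{x_{-n}}\to F'_{x_{-n}}$ in $\A_n$ which induce $\phi$. They are
compatible by (a). So $\Phi$ is full.

Let $E$ be integrable. By (c), choose $F'_m\in\A_m$ and isomorphisms
$\alpha_m:\Phi_mF'_m\to E|_{\X(V_m)}$. Put $F_n=\rho^5F'_{n+5}$. By (b), the
restriction of $\alpha_{n+5}^{-1}\alpha_{n+6}$ to $\X(V_n)$ comes from a
morphism $\beta_n:\rho F_{n+1}\to F_n$. The same holds for its inverse, so
$\beta_n$ is an isomorphism by (a). Then $F=(F_n,\beta_n)$ is an object of
$\F_N$, and the $\alpha_{n+5}$ glue to an isomorphism $\Phi F\cong E$.
\end{proof}

\begin{rmk}
The sign of the level enters through the action of $G(V)$ on the gerbe, which
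we defined using orientations of $M$. One could use orientations of $V/M$
instead. The Fock modules of $V/M$ are homogeneous for that action and have
negative level. So the vanishing in Theorem \ref{main1} is a statement about
integrable sheaves only.
\end{rmk}

\section{Clifford modules and the third cohomology class}\label{cliff}

In this section $N\geq1$. We first place the Clifford modules of \cite{FZ}
inside $\F_N$, and hence inside $\Int_N$. We then use the morphisms between
them to detect the cohomology class.

\subsection{Clifford modules as vector bundles}

\subsubsection{Secondary lattices}

Following \cite[\S3.2]{FZ}, a subspace $L\subset\LL$ is a \emph{secondary
lattice} if its image in each $\LL/\LL'$ is a lattice and $L$ is the inverse
limit of these images. Then $L$ is cut out by its annihilator in $\LL^*$. Let
$\M_L$ be the module over the Clifford algebra of $\LL^N\oplus(\LL^N)^*$
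induced from a vacuum vector $|0\rangle$ killed by $L^N\oplus L^\perp$. As a
$\La_\LL$-module,
\begin{equation}\label{pbw}
\M_L=\La_\LL\ot_{\bigwedge L^\perp}\textstyle\bigwedge(\LL/L)^N,
\end{equation}
where $L^\perp$ acts on the second factor by contractions. By
\cite[\S3.2.2]{FZ}, these Clifford modules are irreducible, and two of them
are isomorphic exactly when the secondary lattices are commensurable. The
homomorphisms then form the line $\det(L|L')^N$.

A \emph{secondary lattice in} $\K$ is a subspace $L$ such that every
$L\cap\LL$ is a secondary lattice in $\LL$. An example is $\OO\ppars$. Two of
them are \emph{commensurable} if their intersections with each $\LL$ are.

\begin{lem}\label{split}
Let $L_1\subset L_2$ be secondary lattices in $\K$, and let $\LL\subset\LL'$.
Let $B_i$ be the image of $L_i\cap\LL'$ in $V=\LL'/\LL$, and orient $V$. There
is a decomposition $\La_{\LL'}=\La_V\ot\La_\LL$ for which
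\[
\M_{L_i\cap\LL'}\cong S(V)\ot\De(B_i)^{-N}\ot\M_{L_i\cap\LL},\qquad i=1,2 .
\]
\end{lem}

\begin{proof}
The space $L_1\cap\LL'$ is linearly compact in the inverse limit topology, so
its surjection onto $B_1$ has a continuous section. Extend this section by
lifting a basis of a complement of $B_1$ in $B_2$ to $L_2$, and a basis of a
complement of $B_2$ arbitrarily. We obtain dual decompositions
$\LL'=V\oplus\LL$ and $\LL'^*=V^*\oplus\LL^*$, in which
$L_i\cap\LL'=B_i\oplus(L_i\cap\LL)$. The vacuum modules factor accordingly.
\end{proof}

Taking $L_1=L_2=L$, with image $B$, we see that $\M_{L\cap\LL'}$ is of Fock
type over $\La_V$, and that
\begin{equation}\label{Xi}
\Red_V\M_{L\cap\LL'}\cong\M_{L\cap\LL}\ot\De(B)^{-N}.
\end{equation}
The Clifford algebra of $\LL$ acts on the left-hand side, since $\LL$
anticommutes with $V^*$. The isomorphism is Clifford-linear and matches the
vacuum vectors, so it is canonical and transitive. For $N=1$ it identifies
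reduction with the functor $\Xi$ of \cite[\S3.2.3]{FZ}.

\subsubsection{The embedding}

An \emph{orientation} of a secondary lattice $L\subset\K$ is a family of
graded lines $\delta(x)$, $x\in\X(\C)$, with transitive isomorphisms
$\delta(y)\cong\delta(x)\ot\De_{y/x}(B)$. Here $B$ is the lattice in $y/x$
defined by $L$. Such a family is determined by $\delta(x_0)$, which is
arbitrary. By \eqref{Xi}, the modules
\[
F^{L,\delta}_x=\M_{L\cap\LL}\ot\delta(x)^N
\]
form an object $F^{L,\delta}$ of $\F_N$. The 2-group $\GL$ permutes these
objects.

Let $\mathcal C^{\on{ss}}_\K$ be the category whose objects are direct sums of
the $F^{L,\delta}$, and whose morphisms are those morphisms of $\F_N$ that are
linear over the full Clifford algebras. It is semisimple, and $\GL$ acts on
it.

\begin{rmk}\label{adjust}
For $N=1$ this is the category of \cite{FZ}, with two changes. We keep the
grading, and we use compatible families over all $\LL$ instead of a single
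$\LL$. The second change is needed because $\Xi$ is faithful but not full. Two
secondary lattices in $\LL_0$ can have the same intersection with $\LL_1$
without being commensurable, as the example in \cite[\S4.2.4]{FZ} shows.
\end{rmk}

\begin{thm}\label{main2}
The functor $\Phi$ gives a faithful $\GL$-equivariant functor
$\mathcal C^{\on{ss}}_\K\to\QCoh_N(\X)$. The twisted vector bundles
$\Phi(F^{L,\delta})$ have only scalar endomorphisms. Every isomorphism
$\Phi(F^{L,\delta})\cong\Phi(F^{L',\delta'})$ comes from
$\mathcal C^{\on{ss}}_\K$. In particular, one exists for a suitable $\delta'$
if and only if $L$ and $L'$ are commensurable.
\end{thm}

\begin{proof}
By Theorem \ref{main1} we may work in $\F_N$. We start with three facts about
a secondary lattice $L$ in a fixed $\LL$. Choose a complement $A$ of $L^\perp$
in $(\LL^N)^*$. By \eqref{pbw}, $\M_L=\bigwedge A\ot\bigwedge(\LL/L)^N$.

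(1) The vectors killed by $L^\perp$ form the subspace
$\bigwedge A\cdot|0\rangle$, since $L^\perp$ separates the points of
$(\LL/L)^N$. It lies in degrees $\leq0$, and its degree zero part is
$\C|0\rangle$.

(2) A $\La_\LL$-linear endomorphism $\phi$ of degree zero is a scalar. By (1)
we may subtract a scalar and assume $\phi|0\rangle=0$. Suppose that $\phi$
kills $\bigwedge^{k-1}(\LL/L)^N$, where $k\geq1$, and let
$v\in\bigwedge^k(\LL/L)^N$. Then $\phi(v)$ is killed by $L^\perp$ and has
degree $k>0$, so it is zero. These vectors generate $\M_L$, so $\phi=0$.

(3) Let $0\neq v\in\M_L$. Its annihilator in $(\LL^N)^*$ is commensurable with
$L^\perp$. It clearly contains a subspace of finite codimension in $L^\perp$.
Conversely, suppose $(\xi+\eta)v=0$ with $\xi\in A$ and $\eta\in L^\perp$.
Then $\xi$ kills the component of $v$ of top degree in $\bigwedge A$, which
confines $\xi$ to a finite-dimensional space.

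The statement about endomorphisms follows from (2). If
$F^{L,\delta}\cong F^{L',\delta'}$, then $L$ and $L'$ are commensurable by
(3).

Suppose now that $L$ and $L'$ are commensurable. Given $\delta'$, choose an
orientation $\delta''$ of $L$ such that the Clifford-linear isomorphisms
$F_x^{L',\delta'}\to F_x^{L,\delta''}$ have degree zero for $x=x_0$. By
additivity of relative dimension they have degree zero for all $x$. They
commute with $H$, which acts on the line of such maps by a power of $\det$.
For each $x$ they form a $\C^\times$-torsor, and reduction identifies these
torsors. So $F^{L',\delta'}\cong F^{L,\delta''}$ in
$\mathcal C^{\on{ss}}_\K$. Finally, by (1) an isomorphism
$F^{L,\delta}\cong F^{L,\delta''}$ forces $\delta$ and $\delta''$ to have the
same degree. By (2) it is then Clifford-linear.
\end{proof}

\subsection{The cohomology class}

\subsubsection{Non-invertible morphisms}

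The functor of Theorem \ref{main2} is not full, and this turns out to be
useful.

\begin{lem}\label{linked}
Any two objects $F^{L,\delta}$ and $F^{L',\delta'}$ are joined by a zigzag of
non-zero morphisms of $\F_N$ between objects of this form.
\end{lem}

\begin{proof}
Let $\xi$ be the coefficient of a monomial $t^is^0$, chosen to be non-zero on
$L\cap\LL_0$. Multiplication by the product of the $N$ copies of $\xi$ is a
non-zero morphism $F^{L,\delta}\ot\det^{-1}\to F^{L,\delta}$. This joins all
the orientations of a given $L$.

Next let $L_1\subset L_2$, oriented so that $\delta_1(x_0)=\delta_2(x_0)$.
Choose a linear section of $\LL_0/(L_1\cap\LL_0)\to\LL_0/(L_2\cap\LL_0)$. By
\eqref{pbw} it induces a $\La_{\LL_0}$-linear map
$\M_{L_2\cap\LL_0}\to\M_{L_1\cap\LL_0}$ which preserves the vacuum. Using
Lemma \ref{split}, extend this map from $\LL_{-n}$ to $\LL_{-n-1}$ by
tensoring with the identity of $S(\LL_{-n-1}/\LL_{-n})$. We obtain a non-zero
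morphism $F^{L_2,\delta_2}\to F^{L_1,\delta_1}$.

Finally let $L,L'$ be arbitrary. For each $j\geq0$, the coefficients of $s^j$
in the elements of $L\cap\LL_{-j}$ and $L'\cap\LL_{-j}$ lie in some
$t^{-a_j}\OO$. Put $A=\prod_{j\geq0}s^jt^{-a_j}\OO$. Then $(L+A)\cap\LL_{-n}$
is the direct sum of $A\cap\LL_n$ and a lattice in
$\bigoplus_{-n\leq j<n}s^jK$. The same holds for $L'$. So $L+A$ and $L'+A$ are
commensurable secondary lattices, containing $L$ and $L'$ respectively. Now
apply Theorem \ref{main2}.
\end{proof}

\subsubsection{Non-triviality}

Let $\mathcal Z$ be the centre of $\Int_N$, that is, the endomorphism ring of
its identity functor. A subgroup $\Gamma\subset\wh{GL}_{\infty,\infty}$ acts
gerbally on $\Int_N$. By \cite[\S2.3.5]{FZ}, the obstruction to making this
action genuine is a class in $H^3(\Gamma,\mathcal Z^\times)$. Let
$\omega\in H^3(\wh{GL}_{\infty,\infty},\C^\times)$ be the class of the 2-group
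$\GL$, with $\pi_1$ normalized to act on level one sheaves by the standard
character. The obstruction is the image of $\omega^N|_\Gamma$ under
$\C^\times\subset\mathcal Z^\times$.

\begin{thm}\label{class}
The map $H^3(\Gamma,\C^\times)\to H^3(\Gamma,\mathcal Z^\times)$ is injective
for every $\Gamma$. If $\Gamma$ contains the preimage of $SL_r\ppart\ppars$
for some $r\geq3$, then the obstruction class of $\Int_N$ has infinite order.
\end{thm}

\begin{proof}
By Theorem \ref{main2}, an element $z\in\mathcal Z$ acts on each
$\Phi(F^{L,\delta})$ by a scalar. By Lemma \ref{linked} this scalar $\chi(z)$
is the same for all of them. As $\Gamma$ permutes these objects, $\chi$ is a
$\Gamma$-equivariant retraction of $\mathcal Z^\times$ onto $\C^\times$. This
proves the first claim.

For the second, consider the commuting matrices
\[
\alpha=\diag(t,t,t^{-2}),\qquad\beta=\diag(2,\tfrac12,1),\qquad
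\gamma=\diag(s,s^{-1},1),
\]
padded with ones if $r>3$. The first two preserve $\LL_0^r$, so the group
$\Z^2$ they generate lifts canonically to $\GL$. A lift of $\gamma$ is a ratio
$\De_2\ot\De_1^{-1}$ of orientations of $s^{-1}Ke_2$ and $Ke_1$. Both $\alpha$
and $\beta$ preserve its degree. So we obtain a homomorphism
$\Z^3\to\Gamma$.

The pairs consisting of $g\in\Z^2$ and an isomorphism
$g(\De_2\ot\De_1^{-1})\cong\De_2\ot\De_1^{-1}$ form a central extension of
$\Z^2$. Up to inversion, the value of $\omega$ on the fundamental class of
$\Z^3$ is the commutator of $\alpha$ and $\beta$ in this extension; this is
the generalized commutator of \cite{OZ}. On orientations of $K$, the
commutator of $t$ with a scalar $u$ is the action $u^{\pm1}$ of $u$ on
$\det(\OO/t\OO)^{\pm1}$. The two summands therefore contribute $4^{\pm1}$ in
total, and this number has infinite order.
\end{proof}

\begin{rmk}
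On a semisimple category, an auto-equivalence is determined up to isomorphism
by a permutation of the simple objects, and permutations act genuinely. So on
$\mathcal C^{\on{ss}}_\K$ the image of $\omega$ in the cohomology of the
centre is zero, although the 2-group acts with $\pi_1$ acting by scalars.
(Evaluation on one simple object is a retraction, but it is not equivariant.)
It is the passage to $\Int_N$ that makes $\omega^N$ an invariant of the gerbal
representation itself.
\end{rmk}

\section{The boson--fermion correspondence}\label{bf}

We turn to the third description of the Fock representation. In this section
$N=1$. An $H$-module is then a graded vector space, and we call this grading
the \emph{weight}, to distinguish it from the cohomological degree. Complexes
are unbounded.

\subsection{The two derived categories}

\subsubsection{Fermions}

Let $V$ be an oriented Tate space. We call a complex $F$ of $\La_V$-modules of
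Fock type \emph{null} if $F^{B^\perp}$ is acyclic for every lattice
$B\subset V$.

\begin{lem}\label{null}
$F$ is null if and only if $\Red_{V/M}F$ is acyclic for every closed subspace
$M\subset V$. In other words, the associated complex of vector bundles on
$\X(V)$ has acyclic fibres at all $\C$-points.
\end{lem}

\begin{proof}
We ignore twists by lines. Since $\Red_{V/B}F=F^{B^\perp}$, the condition is
sufficient. Conversely, write $V=M_c\oplus M_d\oplus Q_c\oplus Q_d$ with
$M=M_c\oplus M_d$, where the subscripts mark linearly compact and discrete
spaces. Let $M_j\subset M_d$ be an exhausting sequence of finite-dimensional
subspaces, and let $Q_j\subset Q_c$ be a decreasing basis of open subspaces.
Put
\[
A_j=M_c\oplus M_j\oplus Q_c,\qquad B_j=M_c\oplus M_j\oplus Q_j .
\]
By \eqref{red}, $\Red_{V/M}F$ is the direct limit of the complexes
$F^{A_j^\perp}/(Q_c/Q_j)^*F^{A_j^\perp}$. The $j$th complex is
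$\Red_{V/B_j}F$, computed with the lattice $A_j/B_j$. So it is acyclic.
\end{proof}

Let $D^{\on{fer}}(V)$ be the dg quotient of the category of complexes of Fock
type modules by the null complexes. By Lemma \ref{null}, the functors $\rho$
preserve null complexes. We define the derived Fock category as the homotopy
limit
\[
D^{\on{fer}}(\K)=\varprojlim D^{\on{fer}}(V_n).
\]
The limit may equally be taken over all the quotients $y/x$, so $\GL$ acts on
it. Applying $\Phi$ termwise gives a conservative functor to the derived
category of level one sheaves on $\X$.

\subsubsection{Bosons}

A \emph{bosonic $V$-module} is a graded $\Sym V$-module $X=\bigoplus X_w$,
with $V$ in weight $1$, in which every vector is killed by an open subspace of
$V$. The action of $V$ defines a symbol
\[
x\mapsto\textstyle\sum_i\xi_i\ot v_ix,
\]
where $v_i$ and $\xi_i$ are dual topological bases of $V$ and $V^*$. Let
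$\partial$ be the corresponding endomorphism of $S(V)\ot X$. Then
$\partial^2=0$, since the $v_i$ commute.

For a complex $(X,d)$ of bosonic modules put $C_V(X)=S(V)\ot X$, with
$S(V)\ot X^p_w$ in cohomological degree $p+w$ and with differential
$(-1)^wd+\partial$. This is the semi-infinite complex \cite{Fe} of the abelian
Lie algebra $V$, regraded. Up to a line, $C_V(X)^{B^\perp}$ is the Chevalley
complex $\La_B\ot X$ of the lattice $B$, totalized by direct sums.

We call $X$ \emph{null} if all these Chevalley complexes are acyclic. For
complexes bounded below this is the same as acyclicity. Let $D^{\on{bos}}(V)$
be the dg quotient by the null complexes. Renormalized derived categories of
this kind are familiar from \cite{FG,Po}.

Let $X$ be a complex of bosonic $V_{n+1}$-modules. Let $\rho^{\on{bos}}X$ be
the semi-infinite complex $S(s^nK)\ot X$ of the subspace $s^nK$. We give it
the total weight, and we put the tensor product of the weight $k$ part of
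$S(s^nK)$ with $X^p$ in degree $p-k$. It is a complex of bosonic
$V_n$-modules. From $S(V_n\oplus s^nK)=S(V_n)\ot S(s^nK)$ and Lemma
\ref{reduction}(i) we get, with the usual signs,
\begin{equation}\label{square}
C_{V_n}\circ\rho^{\on{bos}}\cong\rho\circ C_{V_{n+1}} .
\end{equation}
In particular $\rho^{\on{bos}}$ preserves null complexes, and we can form
$D^{\on{bos}}(\K)=\varprojlim D^{\on{bos}}(V_n)$.

\subsection{The correspondence}

\begin{thm}\label{main3}
The functors $C_V:D^{\on{bos}}(V)\to D^{\on{fer}}(V)$ are equivalences. They
induce an equivalence
\[
D^{\on{bos}}(\K)\simeq D^{\on{fer}}(\K).
\]
In particular, $\GL$ acts on the bosonic category at level one.
\end{thm}

\begin{proof}
By \eqref{square} it suffices to treat a single $V$. We write $C=C_V$.

\emph{Step 1: a right adjoint.} For a lattice $B$ let $\Sigma_{B,w}$ be the
module $\Sym(V/B)$ with its generator in weight $w$. For a complex $F$ of Fock
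type modules put
\[
\Psi(F)_w=\varinjlim_B\Hom^\bullet\big(C(\Sigma_{B,w}),F\big),
\]
the limit being over decreasing $B$. A vector $v\in V$ acts through the
multiplication map $\Sigma_{B,w+1}\to\Sigma_{B,w}$.

If we ignore differentials, then $\Hom^\bullet(C(X),F)$ is the space of
weight-preserving linear maps from $X$ to $Z$, where
$Z^p_w=\Hom(S(V)\ot\det^w,F^{p+w})$. So $\Psi(F)^p$ consists of the vectors
with open annihilator in the graded $\Sym V$-module coinduced from $Z^p$. It
follows that the natural map
\[
\Hom^\bullet(C(X),F)\to\Hom^\bullet(X,\Psi F)
\]
is an isomorphism. It also follows that the subcomplex $\Psi(F)^B$ of vectors
killed by $B$ is $\bigoplus_w\Hom^\bullet(C(\Sigma_{B,w}),F)$.

\emph{Step 2: the counit has null cone.} Fix $B$, omit the line $\De(B)$, and
consider
\[
\Psi(F)^B\overset{i}{\longrightarrow}\La_B\ot\Psi(F)=(C\Psi F)^{B^\perp}
\overset{\epsilon}{\longrightarrow}F^{B^\perp},
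\]
where $\epsilon$ is induced by the counit. We show that $i$ and $\epsilon i$
are quasi-isomorphisms.

For fixed $p$, the Chevalley complex $\La_B\ot\Psi(F)^p$ is a direct limit
over the lattices $B'\subset B$. Its terms are obtained by mapping the finite
Koszul resolution of $\Sym(V/B)$ over $\Sym(V/B')$ into $Z^p$. So it is a
resolution of $(\Psi(F)^p)^B$. Thus the cone of $i$ is the direct sum
totalization of a bicomplex with exact rows, bounded on the left. It is
acyclic, because the component of highest Chevalley degree of a cocycle can be
removed repeatedly by subtracting coboundaries.

Next write $V=B\oplus D$ with $D$ discrete, so that $B^\perp=D^*$. Up to a
shift,
\[
C(\Sigma_{B,w})=\La_B\ot J,\qquad J=\textstyle\bigwedge D\ot\Sym D .
\]
Here $J$ is the Koszul resolution of the trivial $\La_D$-module $\C$, and it
is bounded below. In each weight, $\epsilon i$ is the restriction map
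\[
\Hom^\bullet_{\La_D}(J,F)\to\Hom^\bullet_{\La_D}(\C,F).
\]
With our continuity convention, $\La_D$-modules are graded comodules over
$\bigwedge D$. Modules of Fock type are cofree as such, hence injective. A
chain map from an acyclic complex bounded below to any complex of injectives
is null-homotopic. Applying this to the cone of $\C\to J$, we find that
$\epsilon i$ is a quasi-isomorphism.

\emph{Step 3.} By definition, $X$ is null if and only if $C(X)$ is. So Step 2
shows that $\Psi$ preserves null complexes. By the triangle identity it also
shows that the unit $X\to\Psi CX$ has null cone. Hence $C$ and $\Psi$ induce
inverse equivalences of the quotients.
\end{proof}

\begin{rmk}
By Lemma \ref{reduction}(i), $\Red_{V/M}C_V(X)=C_M(X)$. So the three
descriptions of the Fock category are related by one operation. A bosonic
module has semi-infinite cohomology along every subspace $M$. As $M$ varies,
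these complexes form a complex of integrable vector bundles, twisted by the
determinantal gerbe because they depend on an orientation of $M$. The fermions
which act on the fibres, by Theorem \ref{main1}, are the ghosts of these
complexes.
\end{rmk}

\end{document}
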